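\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\core}{\operatorname{core}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lin}{\widetilde{\operatorname{Lin}}}

\begin{document}
\title{\bf Shoda pairs from character triples\\ without Clifford theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
For a large class of monomial groups, Bakshi and Kaur obtained a complete set of Shoda pairs from the leaves of certain trees of character triples. A short proof of their theorem is given, which uses neither Clifford's theorem nor the Clifford correspondence. Their criterion for irredundancy is also recovered, and an example shows that redundancy can occur.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $\lambda$ a linear character of a subgroup $H$, with kernel $K$. Shoda's criterion (\cite{CR}, Corollary 45.4) decides from $H$ and $K$ alone whether $\lambda^G$ is irreducible. In the terminology of Olivieri, del R\'{\i}o and Sim\'on \cite{OdRS}, this happens exactly when $(H,K)$ is a \emph{Shoda pair} of $G$, that is:
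\begin{quote}
(S1) $K$ is normal in $H$ with cyclic quotient;\\
(S2) for each $g\in G\setminus H$, some $h\in H$ satisfies $[h,g]\in H\setminus K$.
\end{quote}
Each irreducible character $\chi$ of $G$ determines a primitive central idempotent $e_{\mathbb Q}(\chi)$ of $\mathbb QG$, and two of them determine the same idempotent precisely when they are Galois conjugate. The idempotent \emph{realized} by the Shoda pair $(H,K)$ is $e_{\mathbb Q}(\lambda^G)$ (\cite{OdRS}, Theorem 2.1). Shoda pairs realizing the same idempotent are \emph{equivalent}. A set of Shoda pairs is \emph{complete} if it meets every equivalence class, and \emph{irredundant} if it meets none twice.

The description of $\mathbb QG$ thus calls for a way of finding a complete set. Bakshi and Maheshwary \cite{BM} gave one for normally monomial groups. Bakshi and Kaur \cite{BK} then treated a wider class $\mathcal C$, which includes the abelian-by-supersolvable and the subnormally monomial groups. They attach a directed graph $\mathcal G_N$ to each normal subgroup $N$ of $G$. Their main result (\cite{BK}, Theorem 2) says that these graphs are trees and that their leaves of a certain type supply a complete set of Shoda pairs. The proof associates a set of irreducible characters with each vertex, and compares the sets at adjacent vertices by Clifford's theorem and the Clifford correspondence (\cite{BK}, Theorem 1). Characters are then carried along paths in both directions. The later treatment of $\mathcal C$ in (\cite{BK2}, Theorem 1) also iterates the Clifford correspondence.

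In this paper we prove the same theorem without these sets of characters. Two observations replace them. First, (S2) can be read off the path to a leaf: the step at which $g$ drops out of the inertia groups provides the commutator. Second, completeness follows from one extremal choice, if we induce straight to $G$ and ask only that a given character occur as a constituent, up to Galois conjugacy. Apart from the elementary properties of induction, the proof uses only the irreducibility of $\lambda^G$ for a Shoda pair, which is already needed to state the theorem.

The construction and the statements of both theorems below belong to Bakshi and Kaur. So does the idea of recovering a path by restricting its last character (\cite{BK}, Lemma 1). Passing through abelian normal sections is the classical way of proving monomiality (\cite{BH}, Lemma 24.2), and is developed at length by Dade and Loukaki \cite{DL}. For a path with one edge, our check of (S2) is the familiar case of induction from a normal subgroup (\cite{CR}, \S45).

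Section 2 recalls the construction, and section 3 proves the main theorem. The remaining sections are supplements: section 4 derives the irredundancy criterion (\cite{BK}, Theorem 3), and section 5 gives a group for which the constructed set is redundant.

\section{The class $\mathcal C$ and $N$-linear character triples}

All groups are finite and all characters are complex. We put $[x,y]=x^{-1}y^{-1}xy$. For a character $\psi$ of $B\le G$, the symbols $\psi_A$, $\psi^G$ and $\psi^x$ denote its restriction to $A\le B$, the induced character, and its conjugate on $B^x=x^{-1}Bx$. We write $\psi\sim\psi'$ if $\psi'=\sigma\circ\psi$ for some $\sigma\in\Aut(\mathbb C)$. Besides Frobenius reciprocity and transitivity of induction, we use the formulas
\[
(\sigma\circ\psi^x)^G=\sigma\circ\psi^G\quad(x\in G),\qquad \ker\psi^G=\core_G(\ker\psi),
\]
and the fact that the kernel of a character lies in the kernel of each constituent (\cite{IM}, Chapter 5 and Lemma 2.21).

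A group $G$ belongs to $\mathcal C$ if every non-abelian quotient of a subgroup of $G$ has an abelian normal subgroup that is not central. This is the class used in \cite{BK}; a misprint in its definition there is corrected in the introduction of \cite{BK2}.

Let $G\in\mathcal C$ and $N\unlhd G$. An \emph{$N$-linear character triple} of $G$ is a triple $u=(H,A,\vartheta)$ in which $A\unlhd H\le G$ and $\vartheta$ is an $H$-invariant linear character of $A$ with $\ker\vartheta^G=N$. For each such $u$, fix an abelian normal subgroup $\mathcal A_u/\ker\vartheta$ of $H/\ker\vartheta$ of the largest possible order.

\begin{lemma}\label{grow}
If $H\ne A$, then $A\lneq\mathcal A_u$.
\end{lemma}
{\bf Proof.} Let $Z$ be the centre of $H/\ker\vartheta$. The product of $Z$ with an abelian normal subgroup is abelian and normal. Invariance of $\vartheta$ and maximality of $\mathcal A_u$ therefore give $A/\ker\vartheta\le Z\le\mathcal A_u/\ker\vartheta$. If $A=\mathcal A_u$, then $Z$ itself has the largest possible order, and so contains every abelian normal subgroup. As $G\in\mathcal C$, the group $H/\ker\vartheta$ is then abelian, whence $H=\mathcal A_u=A$. $\Box$

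\medskip\noindent\underline{\bf Construction of $Cl(u)$}

\smallskip\noindent If $H=A$, put $Cl(u)=\emptyset$. Otherwise let $\Lin(\mathcal A_u|\vartheta)$ be the set of linear characters $\varphi$ of $\mathcal A_u$ with $\varphi_A=\vartheta$ and $\ker\varphi^G=N$. This set is permuted by the maps
\begin{equation}\label{action}
\varphi\mapsto\sigma\circ\varphi^h\qquad(h\in H,\ \sigma\in\Aut(\mathbb C),\ \sigma\circ\vartheta=\vartheta).
\end{equation}
Choose one $\varphi$ from each orbit, and let $Cl(u)$ consist of the resulting triples $(I_H(\varphi),\mathcal A_u,\varphi)$, where
\begin{equation}\label{inertia}
I_H(\varphi)=\{h\in H\mid [a,h]\in\ker\varphi\ \text{ for all }a\in\mathcal A_u\}
\end{equation}
is the inertia group of $\varphi$. These triples are again $N$-linear. They are the \emph{direct Clifford correspondents} of $u$ in the language of \cite{BK}.

\section{A construction of Shoda pairs}

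Draw an edge from each $N$-linear character triple $u$ to each member of $Cl(u)$. Let $\mathcal G_N$ be the part of this directed graph that can be reached from $(G,N,1_N)$. A directed graph is a \emph{rooted directed tree} if its underlying graph is a tree and just one vertex, the root, has no incoming edge. A \emph{leaf} is a vertex with no outgoing edge. In particular, every vertex of the form $(H,H,\vartheta)$ is a leaf.

\begin{theorem}[\cite{BK}, Theorem 2]\label{main}
Let $G\in\mathcal C$.
\begin{description}
\item[(i)] For every normal subgroup $N$ of $G$:
\begin{description}
\item[(a)] $\mathcal G_N$ is a rooted directed tree, and its root is $(G,N,1_N)$;
\item[(b)] each leaf of the form $(H,H,\vartheta)$ gives a Shoda pair $(H,\ker\vartheta)$ of $G$.
\end{description}
\item[(ii)] Every Shoda pair $(H',K')$ of $G$ is equivalent to $(H,\ker\vartheta)$ for some leaf $(H,H,\vartheta)$ of $\mathcal G_N$, where $N=\core_G(K')$.
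\end{description}
\end{theorem}
{\bf Proof.} (i) Let $v=(H,A,\vartheta)$ be a vertex, and let $v_i=(H_i,A_i,\vartheta_i)$, $1\le i\le n$, be a directed walk from $v_1=(G,N,1_N)$ to $v_n=v$. Each $\vartheta_{i+1}$ extends $\vartheta_i$, so for $i<n$ we have
\begin{equation}\label{path}
A_i\lneq A_{i+1}=\mathcal A_{v_i}\unlhd H_i,\qquad
\vartheta_{i+1}=\vartheta_{A_{i+1}},\qquad
H_{i+1}=I_{H_i}(\vartheta_{i+1}).
\end{equation}

(a) These formulas determine $v_{i+1}$ from $v_i$ and $\vartheta$, and the walk ends exactly when $A_i=A$. Hence there is only one walk from $v_1$ to $v$. Any edge into $v$ is the last edge of such a walk. So $v_1$ has no incoming edge and every other vertex has exactly one. The underlying graph is thus connected with one edge fewer than it has vertices, and is a tree.

(b) Let $A=H$. Condition (S1) holds because $\vartheta$ is linear. Let $g\in G\setminus H$. Since $H_1=G$ and $H_n=H$, there is an $i$ with $g\in H_i\setminus H_{i+1}$. By (\ref{inertia}), some $a\in A_{i+1}$ has $[a,g]\notin\ker\vartheta_{i+1}$. As $A_{i+1}\unlhd H_i$, both $a$ and $[a,g]$ lie in $A_{i+1}$, which is a subgroup of $H$ on which $\vartheta$ equals $\vartheta_{i+1}$. Thus $[a,g]\in H\setminus\ker\vartheta$, which is (S2).

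\smallskip
(ii) Let $\chi$ be induced to $G$ from a linear character of $H'$ with kernel $K'$. Then $\chi$ is irreducible with kernel $N$. Say that a linear character $\varphi$ of a subgroup \emph{meets} $\chi$ if some Galois conjugate of $\chi$ is a constituent of $\varphi^G$. This property is preserved by the maps (\ref{action}). By Frobenius reciprocity, $1_N$ meets $\chi$. Among the vertices $u=(H,A,\vartheta)$ of $\mathcal G_N$ for which $\vartheta$ meets $\chi$, choose one with $|A|$ largest.

Suppose that $H\ne A$. Since $\mathcal A_u/\ker\vartheta$ is abelian, $\vartheta^{\mathcal A_u}$ is a sum of linear characters, each of which extends $\vartheta$ by reciprocity. Inducing this sum to $G$, we see that one of them, say $\varphi$, meets $\chi$. Galois conjugate characters have the same kernel, so
\begin{equation}\label{kernel}
N=\core_G(\ker\vartheta)\le\core_G(\ker\varphi)=\ker\varphi^G\le N.
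\end{equation}
Hence $\varphi\in\Lin(\mathcal A_u|\vartheta)$. The chosen representative of its orbit also meets $\chi$, and gives a vertex with middle term $\mathcal A_u\gneq A$. This contradicts the choice of $u$.

Therefore $u=(H,H,\vartheta)$. By (i)(b), $(H,\ker\vartheta)$ is a Shoda pair, so $\vartheta^G$ is irreducible. As $\vartheta$ meets $\chi$, we get $\vartheta^G\sim\chi$, that is, $e_{\mathbb Q}(\vartheta^G)=e_{\mathbb Q}(\chi)$. $\Box$

\begin{remark}\rm
The proof of (ii) applies to any irreducible character with kernel $N$. So the monomiality of the groups in $\mathcal C$ is a consequence, and has not been assumed.
\end{remark}

\begin{remark}\rm
The hypothesis $G\in\mathcal C$ and the maximality of $\mathcal A_u$ enter only through Lemma \ref{grow}. The theorem therefore holds for any finite group and any choices such that $A\lneq\mathcal A_u\unlhd H$ and $\mathcal A_u/\ker\vartheta$ is abelian at each vertex $u=(H,A,\vartheta)$ reached with $H\neq A$.
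\end{remark}

\section{Irredundancy}

Let $\mathcal L$ be the set of leaves of the form $(H,H,\vartheta)$ in all the trees $\mathcal G_N$, and let $\mathcal S$ be the set of their Shoda pairs. For $v=(H,H,\vartheta)\in\mathcal L$ we keep the notation of (\ref{path}). Following \cite{BK}, call $v$ \emph{good} if
\[
(\vartheta^{H_i})^x\sim\vartheta^{H_i}\qquad\text{for all }1<i\le n\text{ and }x\in N_{H_{i-1}}(\ker\vartheta_i).
\]
Such an $x$ normalizes $H_i$, by (\ref{inertia}). Note also that each $\vartheta^{H_i}$ is irreducible, because $\vartheta^G$ is.

\begin{theorem}[\cite{BK}, Theorem 3]\label{irred}
Let $G\in\mathcal C$. The complete set $\mathcal S$ is irredundant if, and only if, every leaf in $\mathcal L$ is good.
\end{theorem}

We use Mackey's intertwining theorem (\cite{CR}, \S44) in the following form.
\begin{quote}
(M) Let $\lambda$ and $\mu$ be linear characters of subgroups $B$ and $C$ of a group $L$. Then $\lambda^L$ and $\mu^L$ have a common constituent if, and only if, $\lambda^x$ and $\mu$ agree on $B^x\cap C$ for some $x\in L$.
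\end{quote}

\noindent{\bf Proof of Theorem \ref{irred}.} Let $v=(H,H,\vartheta)$ and $v'=(H',H',\vartheta')$ in $\mathcal L$ satisfy $\vartheta^G\sim\vartheta'^G$. Comparing kernels shows that they lie in the same tree. We claim that $v=v'$ if $v$ is good, and also if $v$ and $v'$ give the same pair.

We show by induction that $v_i=v_i'$ and $\vartheta^{H_i}\sim\vartheta'^{H_i}$. This holds for $i=1$; assume it for $i$. If $H_i=A_i$, both paths end here and $v=v'$. Otherwise both continue, with $A_{i+1}=A'_{i+1}$. By (M), there are $\sigma\in\Aut(\mathbb C)$ and $x\in H_i$ such that $\sigma\circ\vartheta^x$ and $\vartheta'$ agree on $H^x\cap H'$. This group contains $A_{i+1}$, so restriction to $A_i$ and to $A_{i+1}$ gives
\[
\sigma\circ\vartheta_i=\vartheta_i,\qquad \sigma\circ\vartheta_{i+1}^x=\vartheta'_{i+1}.
\]
The representatives $\vartheta_{i+1}$ and $\vartheta'_{i+1}$ thus lie in one orbit, and so are equal. Hence $v_{i+1}=v'_{i+1}$, and $x$ normalizes $\ker\vartheta_{i+1}$ and $H_{i+1}$. Applying (M) in $H_{i+1}$ gives $\vartheta'^{H_{i+1}}\sim(\vartheta^{H_{i+1}})^x$, which completes the step if $v$ is good. If $v$ and $v'$ give the same pair, then $\vartheta\sim\vartheta'$ and the required relation is immediate. This proves the claim, and with it the `if' part.

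Conversely, let $\mathcal S$ be irredundant. Take $v\in\mathcal L$ in $\mathcal G_N$, an index $1<i\le n$ and $x\in N_{H_{i-1}}(\ker\vartheta_i)$. The irreducible character $\chi=(\vartheta^{H_i})^x$ of $H_i$ is a constituent of $(\vartheta_i^x)^{H_i}$. Moreover $\vartheta_i^x\sim\vartheta_i$, since these linear characters of $A_i$ have equal kernels. So $\vartheta_i^{H_i}$ contains a Galois conjugate of $\chi$.

Now make the extremal choice of Theorem \ref{main}(ii) among $v_i$ and its descendants, with `meets' defined by induction to $H_i$. The last inclusion in (\ref{kernel}) still holds, because $\varphi^G$ contains a Galois conjugate of $\chi^G=\vartheta^G$, whose kernel is $N$. The rest of the argument is unchanged, and yields $v'=(H',H',\vartheta')\in\mathcal L$ with $\vartheta'^{H_i}\sim\chi$. Then $\vartheta'^G\sim\vartheta^G$, so $v$ and $v'$ give the same pair by irredundancy. By the claim, $v'=v$. Thus $\chi\sim\vartheta^{H_i}$, and $v$ is good. $\Box$

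\section{An example}

Both examples worked out in \cite{BK} lead to irredundant sets. The following group shows that this is not automatic.

Let $V=\{x\in\mathbb F_5^4\mid x_1+x_2+x_3+x_4=0\}$ and $G=V\rtimes S_4$, with $S_4$ permuting the coordinates. The class $\mathcal C$ contains every group that has a solvable normal subgroup with abelian Sylow subgroups and supersolvable quotient (\cite{BH}, Theorem 24.3). The subgroup $V\rtimes\operatorname{Alt}(4)$ therefore shows that $G\in\mathcal C$. Since $S_4$ acts faithfully and irreducibly, $V$ is self-centralizing and lies in every non-trivial normal subgroup of $G$.

Take $N=1$. At the root $u$ we must have $\mathcal A_u=V$. Let $\xi$ be a primitive fifth root of unity, and choose $\lambda(x)=\xi^{x_1+x_2}$ as the representative of its orbit. Its inertia group is $H=VE$, where $E=\langle(1\,2),(3\,4)\rangle$, and $H/\ker\lambda$ is abelian. The extensions of $\lambda$ to $H$ are the four characters $\lambda\mu\colon xe\mapsto\lambda(x)\mu(e)$, with $\mu$ a linear character of $E$. Each has a core-free kernel and is fixed by the maps (\ref{action}). Hence the vertex $(H,V,\lambda)$ is followed by the four leaves $(H,H,\lambda\mu)$.

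Let $\mu_1$ and $\mu_2$ have kernels $\langle(1\,2)\rangle$ and $\langle(3\,4)\rangle$. The element $t=(1\,3)(2\,4)$ inverts $\lambda$ and interchanges $\mu_1$ and $\mu_2$. So $(\lambda\mu_1)^t$ is the complex conjugate of $\lambda\mu_2$, and $(\lambda\mu_1)^G\sim(\lambda\mu_2)^G$. The distinct pairs $(H,\ker\lambda\mu_1)$ and $(H,\ker\lambda\mu_2)$ in $\mathcal S$ are therefore equivalent.

\end{document}
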